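# A short proof of the failure of the Poincaré lemma for $\bar\partial_M$

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* 32V05, 35N15.
*Key words:* Poincaré lemma, tangential Cauchy–Riemann complex, lacunary series.

## §1 Introduction

The aim of this paper is to give a short, constructive proof of the main theorems of Hill and Nacinovich [HN, Theorems 5.1 and 5.2]. These concern a locally embeddable $CR$ manifold $M$ and a regular characteristic covector at $x_0\in M$ whose Levi form, possibly degenerate, has exactly $q$ positive eigenvalues. They assert that the local $\bar\partial_M$-cohomology at $x_0$ is infinite dimensional in degree $q$, even if currents are admitted as primitives (cf. Theorems 4.1 and 4.2 below).

The subject goes back to Lewy's example [L]. Nondegenerate Levi forms were treated in [AH] for hypersurfaces and in [AFN] for arbitrary codimension. The method of [AFN] and [HN] is Hörmander's [H]: Baire's theorem and the open mapping theorem turn solvability into an a priori estimate, which a family of exponential forms then violates. The same method underlies [T, Chapter VIII] and the later papers [MN] and [BHN2]. In [HN] it yields a nonzero class, and infinite dimensionality is deduced from the "zero or infinite" theorem of [BHN1]. Handling the kernel of the Levi form requires in addition a long study of the $CR$ structure of the characteristic bundle. Other arguments for nonsolvability have been developed for Lorentzian structures in [HNb] and [NP, §6], but we know of no other proof of the full statement.

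We shall instead write the cohomology classes down. For a suitable function $\phi$ and a form $\alpha$ with constant coefficients, they are represented by the lacunary series
$$\omega_s=\sum_{j\ge1}e^{-sj^2-j!\,\phi}\,\alpha,\qquad s>0 .$$
A Gaussian integral of frequency $\ell!$ picks out the $\ell$-th coefficient of such a series. The later terms do not interfere because they are small, and the earlier ones do not because each has an elementary primitive. On an exact form the same integral is $O(e^{-c\,\ell!})$, by Stokes' formula. Hence no nontrivial combination of the $\omega_s$ is exact.

This proves both theorems at once, with no Baire category, open mapping theorem or a priori estimate, and with no appeal to [AFN] or [BHN1]. The geometry reduces to contracting a $2$-form with a vector (Lemma 3.1), so the $CR$ structure of the characteristic bundle is not needed either.

Several ingredients are borrowed. The two phase functions and their Gaussian pairing are, up to normalization, those of [AFN] and [HN], following [H]. The conclusion of Lemma 3.1 is essentially [HN, Theorem 4.6], which is related there to an observation of Tumanov; only the proof is different. Isolating one term of a lacunary series is the classical gliding hump device, familiar from Weierstrass' nowhere differentiable function.

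In §5 we make the series explicit in two examples. In §6 we show that the same argument gives the theorems of [HN, §7] on the rate of shrinking.

## §2 Preliminaries and notation

Let $(M,HM,J)$ be a smooth, locally embeddable $CR$ manifold of type $(n,k)$, and put $N=n+k$. All questions are local, so, as in [HN, §3], we regard $M$ as a generic submanifold of $\mathbb C^N$, of real dimension $2n+k$. For any holomorphic coordinates $Z_1,\dots,Z_N$, the pullbacks of $dZ_1,\dots,dZ_N$ to $M$ form a frame of the annihilator of $T^{0,1}M=\{X+iJX\mid X\in HM\}$.

Let $\mathcal J$ be the ideal they generate. A $(p,q)$-form on $M$ is a form of degree $p+q$ in $\mathcal J^p$, taken modulo $\mathcal J^{p+1}$, and $\bar\partial_M$ is the operator induced by $d$. Currents are forms with distribution coefficients. If a smooth $(p,q)$-form $f$ equals $\bar\partial_Mu$ on an oriented open set, with $u$ a current, then
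$$\int f\wedge v=\pm\langle u,\bar\partial_Mv\rangle \tag{2.1}$$
for every smooth $(N-p,n-q)$-form $v$ with compact support in that set. We write $H^{p,q}(U)$ and $H^{p,q}_{\mathcal D'}(U)$ for the cohomology of smooth forms and of currents on an open set $U$. Their direct limits over the neighborhoods of $x_0$ are $H^{p,q}((x_0))$ and $H^{p,q}_{\mathcal D'}((x_0))$.

The characteristic bundle $\pi:H^0M\to M$ is the annihilator of $HM$ in $T^*M$. The Levi form at $\xi\in H^0_xM$ is the Hermitian form
$$\mathcal L_\xi(X)=\xi([J\tilde X,\tilde X])=d\tilde\xi(X,JX),\qquad X\in H_xM, \tag{2.2}$$
where tildes denote extensions to sections of $HM$ and $H^0M$. Its kernel is the $J$-invariant space
$$\ker\mathcal L_\xi=\{v\in H_xM\mid d\tilde\xi(v,Y)=0\ \text{ for all }Y\in H_xM\}.$$

Let $\vartheta$ be the tautological $1$-form on $H^0M$, let $\iota$ denote contraction, and set
$$H_\xi H^0M=\{X\in T_\xi H^0M\mid \vartheta(X)=0,\ \iota_Xd\vartheta=0\}.$$
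Following [HN, §4], a nonzero $\xi_0\in H^0M$ is called *regular* if it lies on a submanifold $V$ of $H^0M$ such that
$$T_\xi V\subset H_\xi H^0M\ \text{ for all }\xi\in V,\qquad T_{\xi_0}V=H_{\xi_0}H^0M. \tag{2.3}$$

## §3 Regular points of the characteristic bundle

In this section $\xi_0\in H^0_{x_0}M$ is regular, and $\mathcal L_{\xi_0}$ has exactly $q$ positive eigenvalues.

**Lemma 3.1.** *Near $x_0$ there are a complex submanifold $W$ of $\mathbb C^N$, with $x_0\in W\subset M$ and $T_{x_0}W=\ker\mathcal L_{\xi_0}$, and a section $\theta$ of $H^0M$, with $\theta(x_0)=\xi_0$, such that in any holomorphic coordinates the coefficients of $\theta=\sum\zeta_j\,dZ_j$ are holomorphic on $W$.*

*Proof.* A local frame $\theta_1,\dots,\theta_k$ of $H^0M$ gives fiber coordinates $a_j$ in which $\vartheta=\sum a_j\theta_j$. For $X=v+\sum b_j\,\partial/\partial a_j$, with $v$ tangent to $M$, we have
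$$\iota_Xd\vartheta=-\sum\theta_j(v)\,da_j+\sum b_j\theta_j+\sum a_j\,\iota_vd\theta_j .$$
This vanishes exactly when $v\in HM$ and $\sum a_j\iota_vd\theta_j=-\sum b_j\theta_j$, and then also $\vartheta(X)=0$. For $v\in HM$, the last equation has a solution $b$ if and only if $v\in\ker\mathcal L_\xi$, and the solution is unique. Thus $\pi_*$ maps $H_\xi H^0M$ isomorphically onto $\ker\mathcal L_\xi$.

After shrinking, the manifold $V$ of (2.3) is therefore $\theta(W)$, for a submanifold $W$ of $M$ and a section $\theta$ of $H^0M$, which we extend to a neighborhood of $x_0$. For $x\in W$ we have $T_xW\subset\ker\mathcal L_{\theta(x)}$, with equality at $x_0$. The dimension of the kernel is upper semicontinuous, so equality holds near $x_0$. The tangent spaces of $W$ are then complex, and $W$ is a complex submanifold by Levi-Civita's theorem.

Since $\theta^*\vartheta=\theta$ and $\theta_*TW=TV$, (2.3) gives $\iota_vd\theta=0$ for every real or complex vector $v$ tangent to $W$. For $v\in T^{0,1}W$ this reads $\sum(v\zeta_j)\,dZ_j=0$. Hence $v\zeta_j=0$ for all $j$. ∎

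**Lemma 3.2.** *There are holomorphic coordinates $Z=(z,w)\in\mathbb C^n\times\mathbb C^k$ centered at $x_0$, a splitting $z=(z',z'',y)$ with $z'=(z_1,\dots,z_q)$, and a function $F$ holomorphic near $0$, with the following properties. If $t=\operatorname{Re}w$, then $x=(z,t)$ is a coordinate system on $M$. If $\delta^2=|z'|^2+|z''|^2+|t|^2$, then on $M$*
$$w=t+O(|x|\delta),\qquad \operatorname{Re}F=-|z'|^2+|z''|^2+|t|^2+O(|x|\delta^2). \tag{3.1}$$

Any of the groups $z',z'',y$ may be empty.

*Proof.* Choose linear coordinates with $T_0M=\{\operatorname{Im}w=0\}$ and $\mathcal L_{\xi_0}=4(|z'|^2-|z''|^2)$. Then $T_0W$ is the $y$-space. After a holomorphic change of coordinates tangent to the identity, $W=\{z'=0,\ z''=0,\ w=0\}$. In $M$ this is the set $\{\delta=0\}$. The restriction of $\operatorname{Im}w$ to $M$ vanishes on $W$ and has zero differential at $0$, which gives the first estimate.

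Regard $\zeta_j|_W$ as a holomorphic function of $y$, and put
$$G=\sum_j\zeta_j(y)\,Z_j,\qquad \rho=\operatorname{Im}G|_M .$$
Since $\theta$ annihilates $TW$, only the coordinates $Z_j$ that vanish on $W$ occur in this sum. So $G=0$ and $d(G|_M)=\theta$ at the points of $W$. As $\theta$ is real, $\rho$ and $d\rho$ vanish there. Taylor's formula in $(z',z'',t)$ gives
$$\rho=S(z',z'',t)+O(|x|\delta^2)$$
for a real quadratic form $S$.

For a section $X$ of $HM$ we have $(JX)G=iXG$. Since $\xi_0$ is the differential of $\operatorname{Re}G|_M$ at $0$, we obtain at that point
$$\mathcal L_{\xi_0}(X)=[JX,X]\operatorname{Re}G=(JX)^2\rho+X^2\rho=2S(JX)+2S(X).$$
Thus the terms of $S$ of type $z_a\bar z_b$ add up to $|z'|^2-|z''|^2$. A real quadratic form without such terms is the real part of a complex quadratic form in $(z,t)$. We may therefore write
$$S-|z'|^2+|z''|^2+|t|^2=\operatorname{Re}P(z',z'',t),$$
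with $P$ a homogeneous complex polynomial of degree $2$. Then $F=iG+P(z',z'',w)$ satisfies (3.1). ∎

## §4 The main theorems

**Theorem 4.1** ([HN, Theorem 5.1]). *Let $M$ be a locally embeddable $CR$ manifold of type $(n,k)$. Suppose that $\xi_0\in H^0_{x_0}M\setminus\{0\}$ is regular, and that $q$ eigenvalues of $\mathcal L_{\xi_0}$ are positive and the other $n-q$ are $\le0$. Then $H^{p,q}((x_0))$ is infinite dimensional for every $0\le p\le n+k$.*

**Theorem 4.2** ([HN, Theorem 5.2]). *Under the same hypotheses, the image of the natural map $H^{p,q}((x_0))\to H^{p,q}_{\mathcal D'}((x_0))$ is infinite dimensional for every $0\le p\le n+k$.*

The second statement contains the first, so we prove only the second. For $q=0$ the map is injective, and the closed germs $Z_1^m\,dZ_1\wedge\dots\wedge dZ_p$, $m\ge0$, are linearly independent. From now on $q\ge1$.

With the notation of Lemma 3.2, define on $M$
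$$\phi=F+2|z'|^2,\qquad \psi=-F+2|z''|^2+2|y|^2+2\sum_{j=1}^kw_j^2 .$$
By (3.1),
$$\operatorname{Re}\phi=\delta^2+O(|x|\delta^2),\qquad \operatorname{Re}\psi=|x|^2+|y|^2+O(|x|^3),\qquad \phi+\psi=2|x|^2+O(|x|^3).$$
We fix a small ball $U=\{|x|<\varepsilon\}$, with all these functions smooth near $\overline U$, on which
$$\operatorname{Re}\phi\ge0, \tag{4.1}$$
$$\operatorname{Re}\psi\ge\tfrac12|x|^2,\qquad \operatorname{Re}(\phi+\psi)\ge|x|^2. \tag{4.2}$$
For $\mu,\lambda\ge1$ put $f_\mu=e^{-\mu\phi}\alpha$ and $g_\lambda=e^{-\lambda\psi}\beta$, where
$$\begin{aligned}\alpha&=d\bar z_1\wedge\dots\wedge d\bar z_q\wedge dZ_1\wedge\dots\wedge dZ_p,\\ \beta&=d\bar z_{q+1}\wedge\dots\wedge d\bar z_n\wedge dZ_{p+1}\wedge\dots\wedge dZ_N .\end{aligned}$$
Modulo $\mathcal J$, the form $d\phi$ is a combination of $d\bar z_1,\dots,d\bar z_q$, and $d\psi$ is a combination of $d\bar z_{q+1},\dots,d\bar z_n$. Hence $f_\mu$ and $g_\lambda$ are $\bar\partial_M$-closed.

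Given $\chi\in\mathcal C_0^\infty(U)$ equal to $1$ near $0$, and a smooth $(p,q)$-form $f$ defined near $\operatorname{supp}\chi$, set
$$I_\lambda(f)=\lambda^{n+k/2}\int f\wedge\chi g_\lambda .$$
By (4.2) we can choose $c$ with $0<c<\min_{\operatorname{supp}d\chi}\operatorname{Re}\psi$.

**Lemma 4.3.** *There are constants $C>0$ and $\kappa\ne0$, independent of $f,\lambda,\mu$, such that:*

(i) $|I_\lambda(f)|\le C\sup_{\operatorname{supp}\chi}|f|$;

(ii) $I_\lambda(f_\lambda)\to\kappa$ *as* $\lambda\to\infty$;

(iii) *if $f=\bar\partial_Mu$ near $\operatorname{supp}\chi$ for some current $u$, then $I_\lambda(f)=O(e^{-c\lambda})$ as $\lambda\to\infty$;*

(iv) $|I_\lambda(f_\mu)|\le Ce^{C\mu-c\lambda}$.

*Proof.* (i) follows from $|e^{-\lambda\psi}|\le e^{-\lambda|x|^2/2}$, since $\dim M=2n+k$.

(ii) We have $\alpha\wedge\beta=D(x)\,dx$ with $D(0)\ne0$. Replace $x$ by $x/\sqrt\lambda$ in the integral. By (4.2) and dominated convergence, the limit is $D(0)\int e^{-2|x|^2}dx$.

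(iii) By (2.1),
$$I_\lambda(f)=\pm\lambda^{n+k/2}\,\langle u,\ e^{-\lambda\psi}\,\bar\partial_M\chi\wedge\beta\rangle . \tag{4.3}$$
The test form is supported in the fixed compact set $\operatorname{supp}d\chi$, near which $u$ has finite order. Each of its derivatives is $O(e^{-c'\lambda})$ for some $c'>c$.

(iv) Write $\alpha=d\bar z_1\wedge\alpha'$ and set
$$u_\mu=\frac{1-e^{-2\mu|z_1|^2}}{2\mu z_1}\cdot e^{-\mu(\phi-2|z_1|^2)}\alpha' .$$
The fraction is a smooth function of modulus at most $|z_1|$, and its $\bar z_1$-derivative is $e^{-2\mu|z_1|^2}$. The other factor is $\bar\partial_M$-closed, for the same reason as $f_\mu$. So $\bar\partial_Mu_\mu=f_\mu$ and $\sup_U|u_\mu|\le Ce^{C\mu}$. Now apply (4.3) with $u=u_\mu$. ∎

**Proof of Theorem 4.2.** By (4.1), the derivatives of $f_\mu$ of order at most $m$ are $O(\mu^m)$ on $U$. Also $\sum_j e^{-sj^2}(j!)^m<\infty$ for all $m$ and all $s>0$. Therefore
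$$\omega_s=\sum_{j\ge1}e^{-sj^2}f_{j!},\qquad s>0, \tag{4.4}$$
are smooth $\bar\partial_M$-closed $(p,q)$-forms on $U$. We show that their classes in $H^{p,q}_{\mathcal D'}((x_0))$ are linearly independent.

Let $f$ be a nontrivial finite linear combination of them. Let $s$ be the smallest parameter that occurs, and normalize its coefficient to be $1$. Then
$$f=\sum_{j\ge1}a_jf_{j!},\qquad a_j=(1+o(1))\,e^{-sj^2}.$$
Suppose that $f=\bar\partial_Mu$ for a current $u$ on some neighborhood of $0$ in $U$, and choose $\chi$ supported in that neighborhood. We have
$$I_{\ell!}(f)=\sum_{j<\ell}a_jI_{\ell!}(f_{j!})\;+\;a_\ell I_{\ell!}(f_{\ell!})\;+\;\sum_{j>\ell}a_jI_{\ell!}(f_{j!}). \tag{4.5}$$
As $\ell\to\infty$:

- by (iv), the first sum is $O(e^{C(\ell-1)!-c\,\ell!})=O(e^{-c\,\ell!/2})$;
- by (ii), the middle term is $(\kappa+o(1))\,e^{-s\ell^2}$;
- by (i) and (4.1), the last sum is $O\big(\sum_{j>\ell}e^{-sj^2}\big)=o(e^{-s\ell^2})$.

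Hence $e^{s\ell^2}I_{\ell!}(f)\to\kappa\ne0$. But (iii) gives $I_{\ell!}(f)=O(e^{-c\,\ell!})$. This contradiction proves Theorem 4.2, and with it Theorem 4.1. ∎

## §5 Examples

The argument of §4 uses only (3.1), which can often be checked by inspection.

**1.** For an integer $m\ge2$, consider the hypersurface $\operatorname{Im}w=|z_1|^2+(z_1+\bar z_1)^m|z_2|^2$ of [HN, §6, Example 5]. Its Levi form does not have constant rank near $0$. Here (3.1) holds with $z'=z_1$, $y=z_2$ and $F=iw+w^2$. So the forms
$$\sum_{j\ge1}\exp\big(-sj^2-j!\,(iw+w^2+2|z_1|^2)\big)\,d\bar z_1,\qquad s>0,$$
have linearly independent classes in $H^{0,1}_{\mathcal D'}((0))$.

**2.** Let $M\subset\mathbb C^5$ be given by $\operatorname{Im}w_1=2\operatorname{Re}(z_1\bar z_2)$ and $\operatorname{Im}w_2=2\operatorname{Re}(z_1\bar z_3)$. Then (3.1) holds in the coordinates $z'=(z_1+z_2)/\sqrt2$, $z''=(z_1-z_2)/\sqrt2$, $y=z_3$, with $F=iw_1+w_1^2+w_2^2$. Thus
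$$\sum_{j\ge1}\exp\big(-j^2-j!\,(F+|z_1+z_2|^2)\big)\,(d\bar z_1+d\bar z_2)$$
is smooth and closed near $0$, and has no distribution primitive on any neighborhood of $0$. The existence of such a form is the starting point for the nonembeddable $CR$ structure of [HN, §6, Example 3].

## §6 Further remarks on the rate of shrinking

Regularity served only to obtain (4.1). Without it, a change of coefficients in (4.4) proves [HN, Theorems 7.2 and 7.3].

**Theorem 6.1.** *Let $M$ be a locally embeddable $CR$ manifold of type $(n,k)$, and suppose that $\mathcal L_\xi$ has exactly $q$ positive eigenvalues for some nonzero $\xi\in H^0_{x_0}M$. Let $B_r$ be the ball of radius $r$ about $x_0$ for a Riemannian metric on $M$. There are $r_0,C_0>0$ such that the map $H^{p,q}(B_r)\to H^{p,q}_{\mathcal D'}(B_{r'})$ has infinite dimensional image whenever $0\le p\le n+k$ and $C_0r^{3/2}<r'\le r\le r_0$.*

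*Proof.* As before we may assume $q\ge1$. Take the linear coordinates chosen at the start of the proof of Lemma 3.2, and let $G$ be the complex linear function equal to $\xi$ on $T_0M$. Then $w=t+O(|x|^2)$ and $\operatorname{Im}G=S(z,t)+O(|x|^3)$ on $M$, for a real quadratic form $S$. The last paragraph of that proof, with $P$ now depending also on $y$, gives $F$ as in (3.1) with error $O(|x|^3)$.

Define $\phi,\psi$ as in §4. Then (4.2) and the expansion of $\phi+\psi$ still hold. So does Lemma 4.3, whose proof did not use (4.1). In place of (4.1) we have $\operatorname{Re}\phi\ge-Ar^3$ on $B_r\subset U$, for some $A>0$ and all small $r$. Therefore the series
$$\sum_{j\ge1}e^{-s\,j!}f_{j!},\qquad Ar^3<s<2Ar^3,$$
define smooth closed forms on $B_r$.

Choose $\chi$ supported in $B_{r'}$ and equal to $1$ on $B_{r'/2}$. By (4.2) we can take $c=b\,r'^2$, with $b>0$ independent of $r'$. Put $C_0=2\sqrt{A/b}$, so that $c/2>2Ar^3$.

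A nontrivial combination $f$ of these series, normalized as in §4, has coefficients $a_j=(1+o(1))e^{-s\,j!}$. In (4.5) the first sum is $O(e^{-c\,\ell!/2})$ and the last is $O\big(\sum_{j>\ell}e^{-(s-Ar^3)j!}\big)$. Both are $o(e^{-s\,\ell!})$, so $e^{s\,\ell!}I_{\ell!}(f)\to\kappa\neq0$. Since $s<c$, Lemma 4.3 (iii) shows that $f$ is not $\bar\partial_M$ of a current on $B_{r'}$. ∎
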